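\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\K}[1]{\mathcal{K}_{#1}}
\newcommand{\pos}[1]{\operatorname{Pos}(#1)}
\newcommand{\V}[1]{\mathcal{X}(#1)}
\newcommand{\spec}[1]{\mathfrak{sp}(#1)}

\begin{document}

\title[Closures of modules in lmc $\reals$-algebras]{A direct proof of the
closure theorem for modules in locally multiplicatively convex
$\reals$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{positivity, sums of $2d$-powers, submultiplicative seminorms,
Jacobi's representation theorem, moment problem}
\subjclass[2020]{Primary 13J30; Secondary 14P99, 44A60, 46J05.}

\begin{abstract}
Let $S$ be a $\sum A^{2d}$-module of a commutative unital $\reals$-algebra
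$A$. Ghasemi, Kuhlmann and Marshall deduced from Jacobi's representation
theorem that the closure of $S$, for a submultiplicative seminorm or a locally
multiplicatively convex topology, is cut out by the continuous real characters
which are nonnegative on $S$. We prove this in about a page, using only the
binomial series and Zorn's Lemma. Differentiating $(1-ta)^{2d}$ at $t=0$ shows
that no multiple of a boundary point of a closed module is an interior point.
Consequently an ideal which is maximal among those missing the interior of
$\overline S$ has codimension one, and the quotient map is the character we
need. Jacobi's theorem for such modules is obtained as a by-product.
\end{abstract}

\maketitle

\section{Introduction}

Berg, Christensen and Ressel \cite[Theorem 9.1]{BCR} showed that the real
polynomials which are limits of sums of squares, in the $\ell_1$-norm of the
coefficients, are precisely those nonnegative on the cube $[-1,1]^n$. Their
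result was extended to sums of $2d$-th powers and weighted $\ell_1$-seminorms
in \cite{GMW}, and to normed algebras in \cite{GK}. The general statement is
due to Ghasemi, Kuhlmann and Marshall \cite[Theorems 3.7 and 5.4]{GKM}:
\textit{if $S$ is a $\sum A^{2d}$-module of a commutative unital
$\reals$-algebra $A$, and $\tau$ is the topology of a submultiplicative
seminorm, or any locally multiplicatively convex topology, then}
\begin{equation}\label{closure}
  \overline{S}^{\tau}=\pos{\K{S}\cap\spec{\tau}}.
\end{equation}
The right side is the set of $a\in A$ such that $\alpha(a)\ge0$ for every
$\tau$-continuous homomorphism $\alpha:A\to\reals$ which is nonnegative
on~$S$.

The difficulty in \eqref{closure} is to produce homomorphisms. In \cite{GKM}
they are supplied by Jacobi's representation theorem \cite{J}, applied in a
Banach algebra completion of $A$. The standard elementary proof of that
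theorem \cite[Chapter 5]{M} shows that a maximal proper module defines a total
preorder, builds a real valued map from its cuts, checks that this map is
additive and multiplicative, and finally removes a denominator by iteration.
A second approach, going back to \cite{Kr,BLP} and developed by Burgdorf,
Scheiderer and Schweighofer \cite{BSS}, uses a separation theorem, compactness
of the state space and the Krein--Milman Theorem to find a pure state, and
then proves that pure states are multiplicative. For $d=1$ one can also appeal
to the Gelfand--Naimark Theorem \cite{C}.

Here we construct the \textit{kernel} of the homomorphism instead. It is an
ideal from the outset, so neither additivity nor multiplicativity has to be
checked. The proof of \eqref{closure} uses no completion, no representation or
separation theorem, no compactness and no extreme points, and it is the same
for every $d$.

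Section \ref{prelim} fixes the notation. Section \ref{seminormed} contains the
whole proof of \eqref{closure} for a seminorm (Theorem \ref{main}). The
integral representation of linear functionals follows in Corollary
\ref{moment}, and Remark \ref{credit} relates each step to earlier work.

In Section \ref{lmc} we pass to locally multiplicatively convex topologies
(Theorem \ref{main2}). In Section \ref{arch} we observe that the same lemmas
prove the version of Jacobi's theorem quoted in \cite{GKM}.

\section{Preliminaries}\label{prelim}

We fix a commutative unital $\reals$-algebra $A$ and an integer $d\ge1$. By a
\textit{module} we mean a $\sum A^{2d}$-module, that is, a set $S\subseteq A$
which contains $1$ and is stable under addition and under multiplication by
$a^{2d}$ for all $a\in A$. Nonnegative reals are $2d$-th powers, so a module
is a convex cone.

Let $\V{A}$ be the space of unital $\reals$-algebra homomorphisms
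$A\to\reals$, with the topology of pointwise convergence, and put
$\hat a(\alpha):=\alpha(a)$. For $S\subseteq A$ and $K\subseteq\V{A}$ write
\[
 \K{S}:=\{\alpha\in\V{A}:\alpha\ge0\text{ on }S\},\qquad
 \pos{K}:=\{a\in A:\hat a\ge0\text{ on }K\}.
\]

Every topology $\tau$ on $A$ considered below is a vector space topology, not
necessarily Hausdorff, in which the maps $x\mapsto ax$ are continuous. The set
of $\tau$-continuous elements of $\V{A}$ is written $\spec{\tau}$. The basic
example is the topology of a seminorm $\rho$ which is
\textit{submultiplicative}, meaning that $\rho(xy)\le\rho(x)\rho(y)$ for all
$x,y\in A$. We do not assume $\rho(1)=1$.

If $M$ is a module and $I$ is an ideal, then $M+I$ and the closure
$\overline M$ are clearly modules. Since translations and dilations are
homeomorphisms, the interior $M^\circ$ satisfies
\begin{equation}\label{interior}
  M+rM^\circ\subseteq M^\circ\qquad\text{for all real } r>0.
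\end{equation}

\section{Seminormed $\reals$-Algebras}\label{seminormed}

The first two lemmas are valid for any topology as in Section \ref{prelim}.
The seminorm enters in the third.

\begin{lemma}\label{divisor}
Let $M$ be a module and $c\in M$. If $ac\in M^\circ$ for some $a\in A$, then
$c\in M^\circ$.
\end{lemma}

\begin{proof}
The quotient
\[
  u_t:=\frac{c-(1-ta)^{2d}c}{2d\,t}
\]
is a polynomial in the real variable $t$ with constant term $ac$. Hence
$u_t\in M^\circ$ for small $t>0$, and then
$c=(1-ta)^{2d}c+2d\,t\,u_t\in M^\circ$ by \eqref{interior}.
\end{proof}

\begin{lemma}\label{character}
Let $M\ne A$ be a closed module with $1\in M^\circ$. For every $b\in A$ there
is a continuous $\alpha\in\K{M}$ such that $b-\alpha(b)\in M$.
\end{lemma}

\begin{proof}
Put $U:=M^\circ$, and call an ideal \textit{admissible} if it misses $U$. The
zero ideal is admissible, because $M$ is a cone different from $A$.

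\smallskip
\textit{Claim. If $I$ is admissible and $a\in A$, there is $\lambda\in\reals$
such that $a-\lambda\in\overline{M+I}$ and $I+A(a-\lambda)$ is admissible.}
\smallskip

By \eqref{interior}, $M+I$ misses the open set $-U$, and hence so does the
module $N:=\overline{M+I}$. For all large $r$ we have
$r\pm a=r(1\pm a/r)\in U$, so the closed set $\{r\in\reals:a-r\in N\}$ is
nonempty and bounded above. Let $\lambda$ be its maximum. Then $a-\lambda$
lies in $N$ but not in $N^\circ$. By Lemma \ref{divisor}, $A(a-\lambda)$
misses $N^\circ$, and in particular it misses the open subset $U+I$ of $N$.
Thus $I+A(a-\lambda)$ misses $U$, as claimed.

The Claim for $I=0$ gives $\lambda$ with $b-\lambda\in M$ and $A(b-\lambda)$
admissible. By Zorn's Lemma, $b-\lambda$ lies in an ideal $J$ which is maximal
among admissible ideals. By the Claim for $I=J$, every element of $A$ is
congruent modulo $J$ to a real number. As $1\notin J$, this means
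$A/J=\reals$. The quotient map $\alpha\in\V{A}$ satisfies $\alpha(b)=\lambda$.
It is nonnegative on $M$, since $m\in M$ and $\alpha(m)<0$ would give
$m-\alpha(m)\in J\cap U$, by \eqref{interior}. Finally, $|\alpha|\le1$ on the
neighbourhood $\{x:1\pm x\in U\}$ of $0$, so $\alpha$ is continuous.
\end{proof}

\begin{lemma}\label{root}
If $\rho$ is a submultiplicative seminorm on $A$ and $\rho(x)<1$, then $1+x$
is a $\rho$-limit of $2d$-th powers of elements of $A$.
\end{lemma}

\begin{proof}
For $k\ge1$ let $p_k(X):=\sum_{j=0}^k\binom{1/(2d)}{j}X^j$ be the $k$-th
Taylor polynomial of $(1+X)^{1/(2d)}$. Its coefficients lie in $[-1,1]$. The
polynomial $p_k^{2d}-1-X$ has no terms of degree $\le k$, and for $j>k$ its
coefficient of $X^j$ is a sum of at most $(j+1)^{2d}$ products of coefficients
of $p_k$. Therefore
\[
 \rho\bigl(p_k(x)^{2d}-1-x\bigr)\le\sum_{j>k}(j+1)^{2d}\rho(x)^j
 \longrightarrow0\qquad(k\to\infty).\qedhere
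\]
\end{proof}

The closure theorem \cite[Theorem 3.7]{GKM} is now immediate.

\begin{thm}\label{main}
For every submultiplicative seminorm $\rho$ on $A$ and every
$\sum A^{2d}$-module $S$ of $A$,
\[
  \overline S^\rho=\pos{\K{S}\cap\spec{\rho}}.
\]
For $S=\sum A^{2d}$ the right side is $\pos{\spec{\rho}}$.
\end{thm}

\begin{proof}
The right side is closed and contains $S$, so it contains
$M:=\overline S^\rho$. Conversely, let $b\in\pos{\K{S}\cap\spec{\rho}}$. We
may assume $M\ne A$. Since $S$ contains all $2d$-th powers, Lemma \ref{root}
gives $1\in M^\circ$. Lemma \ref{character} then gives
$\alpha\in\K{S}\cap\spec{\rho}$ with $b-\alpha(b)\in M$. As $\alpha(b)\ge0$,
we get $b\in M$. The last assertion holds because every $\alpha\in\V{A}$ is
nonnegative on $2d$-th powers.
\end{proof}

For completeness we derive the integral representation
\cite[Corollary 3.8]{GKM}. Radon measures are understood to be positive,
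locally finite and inner regular with respect to compact sets.

\begin{crl}\label{moment}
With $\rho$ and $S$ as above, let $L:A\to\reals$ be linear, $\rho$-continuous
and nonnegative on $S$. Exactly one Radon measure $\mu$ on $\V{A}$ satisfies
$L(a)=\int\hat a\,d\mu$ for all $a\in A$, and its support lies in
$X:=\K{S}\cap\spec{\rho}$.
\end{crl}

\begin{proof}
If $\alpha\in\spec{\rho}$ and $\rho(x)<1$, then $\alpha(1\pm x)\ge0$ by Lemma
\ref{root}. So $\spec{\rho}=\{\alpha\in\V{A}:|\alpha|\le\rho\}$. This set and
$X$ are closed in $\prod_{a\in A}[-\rho(a),\rho(a)]$, hence compact. Put
$\|a\|_X:=\sup_X|\hat a|$, with the value $0$ if $X$ is empty. By Theorem
\ref{main}, $\|a\|_X\pm a\in\overline S^\rho$, so
\[
  |L(a)|\le L(1)\|a\|_X\le L(1)\rho(a).
\]
By the Stone--Weierstrass Theorem the functions $\hat a|_X$ are dense in
$C(X)$. Thus $L$ induces a functional on $C(X)$ whose norm equals its value at
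$1$, and which is therefore positive. The Riesz Representation Theorem gives a
measure $\mu$ on $X$, which we extend by zero.

Suppose that the Radon measure $\nu$ also represents $L$. Given
$\beta\in\V{A}\setminus\spec{\rho}$, choose $a$ with $\rho(a)<1<\beta(a)$.
Then $\int\hat a^{2k}\,d\nu=L(a^{2k})\to0$, so the neighbourhood
$\{\hat a>1\}$ of $\beta$ is $\nu$-null. By inner regularity, $\nu$ is
concentrated on the compact set $\spec{\rho}$. The Stone--Weierstrass Theorem
and the uniqueness part of the Riesz Theorem, applied on this set, give
$\nu=\mu$.
\end{proof}

The version for commutative $*$-algebras \cite[Corollary 4.1]{GKM} is obtained
by taking for $A$ the real algebra of symmetric elements.

\begin{rem}\label{credit}
(i) Lemma \ref{root} is the classical binomial series argument, which appears
for Banach algebras in \cite[Lemma 3.5]{GKM}. Truncating the series makes the
completion unnecessary. Taylor polynomials of the square root are used in a
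similar way in \cite[Section 4]{BSS}.

(ii) Lemma \ref{divisor} is a relative of the removal of denominators in the
algebraic proofs of the representation theorem \cite{BS}, \cite[Theorem
5.4.4]{M}. For modules over an archimedean semiring, with order units in place
of interior points, its statement follows from \cite[Proposition 3.5]{BSS}.

(iii) The number $\lambda$ in Lemma \ref{character} is the cut familiar from
those algebraic proofs. The use of Zorn's Lemma parallels Kadison's result
that maximal order ideals of a space with order unit have codimension one
\cite{Ka}. Modules of the form $M+A(a-\lambda)$ also occur in the fibre
theorem; see \cite[Theorem 2.8]{CMN}. What is new, to our knowledge, is the
proof of Lemma \ref{divisor} by one differentiation, and its use to run the
maximality argument on ring ideals missing $M^\circ$.

(iv) The shortest route to Theorem \ref{main} that we can assemble from the
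literature does not need the full force of Jacobi's theorem either. By Lemma
\ref{root}, the closure of $\sum A^{2d}$ is an archimedean semiring, and one
can apply the pure state criterion and the multiplicativity of pure states
\cite[Theorem 2.5 and Corollary 4.4]{BSS}. Lemmas \ref{divisor} and
\ref{character} replace both of these results, together with the separation,
Tychonoff and Krein--Milman theorems on which the criterion rests.
\end{rem}

\section{Locally Multiplicatively Convex Topologies}\label{lmc}

A locally convex topology $\tau$ on $A$ is \textit{locally multiplicatively
convex}, or \textit{lmc}, if $0$ has a base of neighbourhoods $V$ with
$V\cdot V\subseteq V$. We recall a standard fact, with its proof.

\begin{lemma}\label{gauge}
In an lmc topology, every neighbourhood $W$ of $0$ contains the ball
$\{\rho<1\}$ of a continuous submultiplicative seminorm $\rho$.
\end{lemma}

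\begin{proof}
We may assume that $W$ is absolutely convex. Take a neighbourhood
$V\subseteq W$ of $0$ with $V\cdot V\subseteq V$. The absolutely convex hull
of $V$ lies in $W$ and is again stable under products. Its Minkowski
functional is the required seminorm.
\end{proof}

This gives \cite[Theorem 5.4]{GKM}.

\begin{thm}\label{main2}
For every lmc topology $\tau$ on $A$ and every $\sum A^{2d}$-module $S$ of
$A$, we have $\overline S^\tau=\pos{\K{S}\cap\spec{\tau}}$.
\end{thm}

\begin{proof}
Again the right side is closed and contains $S$. If $b\notin\overline S^\tau$,
then by Lemma \ref{gauge} there is a $\tau$-continuous submultiplicative
seminorm $\rho$ with $b\notin\overline S^\rho$. By Theorem \ref{main},
$\alpha(b)<0$ for some $\alpha\in\K{S}\cap\spec{\rho}$, and
$\spec{\rho}\subseteq\spec{\tau}$.
\end{proof}

Corollary \ref{moment} carries over too: Lemma \ref{gauge}, applied to
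$W=\{|L|<1\}$, shows that a $\tau$-continuous functional $L$ is continuous for
one such seminorm $\rho$. If $\tau$ is the finest lmc topology, then
$\spec{\tau}=\V{A}$, because $|\alpha|$ is a submultiplicative seminorm for
each $\alpha\in\V{A}$. In that case $\overline S^\tau=\pos{\K{S}}$.

\section{Archimedean Modules}\label{arch}

A module $S$ is \textit{archimedean} if $A=S+\mathbb{Z}$. We close by deducing
from Lemma \ref{character} the case of \cite[Theorem 4]{J} on which \cite{GKM}
is based. It has not been used above. The translation of the archimedean
condition into a statement about interior points is well known; see
\cite[Proposition 2.1]{CMN}.

\begin{crl}[Jacobi]
If $S$ is an archimedean $\sum A^{2d}$-module of $A$, then $S$ contains every
$b\in A$ with $\hat b>0$ on $\K{S}$.
\end{crl}

\begin{proof}
Give $A$ the finest locally convex topology, in which all linear maps $A\to A$
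are continuous. The set $V:=\{x:1\pm x\in S\}$ is convex, symmetric and
absorbing, hence a neighbourhood of $0$. So $1$ is an interior point of
$M:=\overline S$. There is a real $r>0$ with $b-r\in M$: this is trivial if
$M=A$, and otherwise Lemma \ref{character} provides $r=\alpha(b)$. The
neighbourhood $b-r+rV$ of $b-r$ then contains an element $s=b-r+rx$ of $S$,
with $x\in V$, and $b=s+r(1-x)\in S$.
\end{proof}

\end{document}
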